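\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\R{{\bf R}}
\def\P{{\bf P}}
\def\E{{\bf E}}
\def\Q{{\bf Q}}
\def\G{{\bf G}}
\def\z{\zeta}
\def\cR{{\mathcal R}}
\def\cI{{\mathcal I}}
\def\cK{{\mathcal K}}
\def\vol{\operatorname{vol}}
\begin{document}

\title[Exit and entrance problems for a ball]{The exit and entrance problems for a ball for isotropic L\'evy processes. Reduction to the line and to the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fourati has described the joint law of a real L\'evy process and of its two extrema by a scattering system, and has computed it when the positive jumps have a rational transform. We carry this theory over to every isotropic L\'evy process in $\R^d$. We factorize the killed path at its points farthest from and closest to the origin, and deduce the laws of the first exit from a ball and of the first entrance into it. The factors obey a recursion from dimension $d$ to dimension $d+2$ which does not depend on the process. In odd dimension, the exit problem for a ball is thereby solved by quadratures from the exit problem of one coordinate. In even dimension it is reduced to one scalar function of the planar projection. For rational exponents we obtain closed forms in every dimension. A universal identity for the mean volumes of L\'evy sausages follows.
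\end{abstract}

\maketitle

\section{Introduction}

On the line, the exit problem from a bounded interval has a general structure. Fourati \cite{F10} showed that the path splits at an extremum into two parts which remain independent when the amplitude is constrained, and that their transforms solve a scattering system. In \cite{F12} she solved this system by determinants for the class of Lewis and Mordecki \cite{LM08}.

In $\R^d$ the counterpart of the interval is the ball, and much less is known. To our knowledge, exact results are confined to Brownian motion \cite{W80} and to the isotropic stable processes. For the latter, the laws of the exit and entrance positions go back to Riesz \cite{R38} and to Blumenthal, Getoor and Ray \cite{BGR61}. The law of the point of closest reach was found by Kyprianou, Rivero and Satitkanitkul \cite{KRS20}. These computations rest on scaling and on inversion in spheres. For other isotropic processes one has two-sided estimates (see \cite{BGR15}, \cite{U26}).

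In this paper we treat all isotropic L\'evy processes, with no assumption on the L\'evy measure, and we keep track of time. The process is killed at an exponential time and its path is cut at the point farthest from the origin, or at the closest one. We compute the transform of each of the two pieces. It is obtained from the expansion of a plane wave in spherical harmonics, by replacing each Bessel function with a product $h_Da_D$, where $D=d,d+2,d+4,\dots$ The pair $(h_{D+2},a_{D+2})$ is deduced from $(h_D,a_D)$ by quadratures which are the same for all processes.

When $d$ is odd, the recursion starts from the line. For the exit problem, its initial datum is precisely the law studied in \cite{F10} and \cite{F12}. When $d$ is even, it starts from one scalar function attached to the planar projection. We have no formula for that function in general. When the coordinates belong to the Lewis--Mordecki class, however, and the zeros and poles are simple, we give the exit and entrance laws in every dimension by determinants of Bessel functions.

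As an application, let $V_k(r)$ be the mean volume of the union of the balls of radius $r$ centred on the projection of the killed path on $\R^k$. We prove that
$$V_{k+2}'(r)\,V_k'(r)=2\pi k\,V_k(r)^2,$$
whatever the process. The same identity holds for the intersection of these balls.

The paper is organized as follows. In section 2 we define the functions $h_D$ and $a_D$, and section 3 assembles them into kernels. The results on fluctuations are in sections 4, 5 and 6, and the rational case is in section 7. Section 8 recalls some facts on radial functions and establishes the identity which links two dimensions. The proofs occupy sections 9 to 12.

The analytic mechanism has a history. The equation for $a_D$ is that of a Krein string, and the step from $D$ to $D+2$ is a Darboux--Crum transformation \cite{C55}, one of the classical operations on strings \cite[chapter 6]{DM76}. Strings were used for isotropic Gaussian fields in \cite{DZZ06}. Bochner's shift of the dimension was applied to the fractional Laplacian in \cite{DKK17}. What we add is the identification of these objects with the fluctuations of an arbitrary isotropic L\'evy process, together with the regularity which makes the recursion valid for all of them. No inverse spectral theory is needed in the proofs.

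\section{The assumption and the scale functions}

{\bf ASSUMPTION.} {\it In the whole paper, $X$ is an isotropic L\'evy process in $\R^d$, $d\geq2$, and $\z$ is an independent exponential time of rate $q>0$.}

We write $\P_x$ for the law of $X$ started at $x$, and $\P=\P_0$. We put
$$\E(e^{i\xi\cdot X_t})=e^{-t\psi(|\xi|)},\qquad W(s)=q+\psi(s).$$
The projection of $X$ on the first $k$ coordinates is isotropic in $\R^k$, with the same function $\psi$. We denote by $B_r$ the closed ball of radius $r$ centred at $0$, and by $\sigma_k$ the area of the unit sphere of $\R^k$ ($\sigma_1=2$).

Let $\cR$ be the closure of $\{X_t-X_0;\ t\leq\z\}$ and let $\cR_k$ be its projection on $\R^k$. For $1\leq k\leq d$, set
$$V_k^+(r)=\E\vol\{x\in\R^k;\ x+\cR_k\subset B_r\},$$
$$V_k^-(r)=\E\vol\{x\in\R^k;\ (x+\cR_k)\cap B_r\neq\emptyset\}.$$
These are the mean volumes of the intersection and of the union of the balls of radius $r$ centred on $\cR_k$. The sign $+$ will always refer to the exit problem and the sign $-$ to the entrance problem. It is omitted when a statement holds for both.

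The starting point is the pair of functions
\begin{equation}\label{seed}
m_k^+=\frac{V_k^+}{q\sigma_k},\qquad m_k^-=\frac{qV_k^-}{\sigma_k}\qquad(k=1,2).
\end{equation}
We write $m(0)$ for $m(0+)$.

\begin{proposition}\label{scale}
1) For $D=1,2$ there is a positive function $h_D$ on $]0,+\infty[$ such that
\begin{equation}\label{mh}
m_D(r)=m_D(0)+\int_0^r\rho^{D-1}h_D(\rho)^2d\rho.
\end{equation}
The function $h_D^+$ is nondecreasing and $h_D^-$ is nonincreasing. One has $m_D(0)=0$, except possibly for $m_1^-$.

2) For $D\geq1$, define $h_{D+2}$ by
\begin{equation}\label{rec}
h_{D+2}(r)=\frac{D\,m_D(r)}{r^Dh_D(r)},
\end{equation}
and define $m_{D+2}$ by (\ref{mh}), with $m_{D+2}(0)=0$. All these functions are finite, and $m_D/m_D'$ is integrable near $0$.

3) For every complex $s$, the system
\begin{equation}\label{volt}
a_D(r,s)=1-s^2\int_0^r\frac{b_D(\rho,s)}{m_D'(\rho)}d\rho,\quad
b_D(r,s)=m_D(0)+\int_0^ra_D(\rho,s)m_D'(\rho)d\rho
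\end{equation}
has a unique locally bounded solution on $[0,+\infty[$, and
\begin{equation}\label{reca}
a_{D+2}(r,s)=\frac{b_D(r,s)}{m_D(r)}.
\end{equation}

4) Let $S$ and $I$ be the supremum and the infimum of the first coordinate on $[0,\z]$. For almost every $r$,
$$h_1^+(r)^2=\frac1q\,\P(S-I\leq2r),\qquad a_1^+(r,s)=\E\bigl(\cos s(r+I)\ \big|\ S-I\leq2r\bigr).$$
\end{proposition}

Thus $m_1$ determines all the functions with odd index, and $m_2$ all those with even index. The two quantities in 4) are the ones computed in \cite[section 4]{F12}.

Relation (\ref{seed}) persists in the higher dimensions.

\begin{theorem}\label{walk}
For $1\leq k\leq d$ one has $V_k^+=q\sigma_km_k^+$ and $V_k^-=\sigma_km_k^-/q$. Consequently, for $1\leq k\leq d-2$, for both signs and for almost every $r$,
$$V_{k+2}'(r)\,V_k'(r)=2\pi k\,V_k(r)^2.$$
\end{theorem}

{\bf Remarks.} 1) For every isotropic L\'evy process in $\R^3$, the theorem gives
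$$V_3^+(r)=\pi\int_0^r\frac{\bigl[\E(2\rho-S+I)_+\bigr]^2}{\P(S-I\leq2\rho)}\,d\rho.$$

2) For standard Brownian motion, $V_1^-(r)=2r+\sqrt{2/q}$. Hence $(V_3^-)'(r)=4\pi(r+1/\sqrt{2q})^2$. Inverting the Laplace transform in time, one finds the classical mean volume of the Wiener sausage, $\frac43\pi r^3+4r^2\sqrt{2\pi t}+2\pi rt$ (see \cite{S64}).

3) When $h_D$ is smooth, $y=\sqrt{m_D'}\,a_D$ solves $-y''+Uy=s^2y$ with $U=(\sqrt{m_D'})''/\sqrt{m_D'}$. This radial Schr\"odinger equation takes the place of the scattering system of \cite{F10}.

\section{Some kernels}

Let
$$j_D(t)=\Gamma(D/2)(2/t)^{D/2-1}J_{D/2-1}(t)$$
be the Fourier transform of the uniform law on the unit sphere of $\R^D$. Let $H_\ell(z,\eta)=\sum_YY(z)Y(\eta)$, where $Y$ runs over a basis of the real homogeneous harmonic polynomials of degree $\ell$ on $\R^d$, orthonormal for the uniform law on the unit sphere. Put
$$\kappa_0=1,\qquad\kappa_\ell=\frac1{d(d+2)\cdots(d+2\ell-2)}.$$
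The classical expansion of a plane wave reads
\begin{equation}\label{plane}
e^{i\eta\cdot z}=\sum_{\ell\geq0}i^\ell\kappa_\ell\,H_\ell(z,\eta)\,j_{d+2\ell}(|z||\eta|).
\end{equation}

{\bf Notations.} For $z\neq0$ and $\eta\in\R^d$, set
\begin{equation}\label{M}
M(z,\eta)=\sum_{\ell\geq0}i^\ell\kappa_\ell\,H_\ell(z,\eta)\,h_{d+2\ell}(|z|)\,a_{d+2\ell}(|z|,|\eta|),
\end{equation}
$$\Psi^+(z,\eta)=M^+(z,\eta),\qquad\Psi^-(z,\eta)=\frac{M^-(z,\eta)}{W(|\eta|)}.$$
Set also
\begin{equation}\label{CD}
G_D(r;s,t)=m_D(r)\,\frac{s^2a_{D+2}(r,s)a_D(r,t)-t^2a_{D+2}(r,t)a_D(r,s)}{s^2-t^2},
\end{equation}
extended by continuity to $s^2=t^2$, and
\begin{equation}\label{bigG}
\G(r;\xi,\eta)=\sigma_d\sum_{\ell\geq0}\kappa_\ell^2\,H_\ell(\xi,\eta)\,G_{d+2\ell}(r;|\xi|,|\eta|).
\end{equation}
We shall see that (\ref{M}) converges absolutely for almost every $|z|$, and (\ref{bigG}) for every $r$.

\section{The distribution of $(X_0,Z^\pm,X_\z)$}

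Let $\Q=\int_{\R^d}\P_x\,dx$. Let $Z^+$ and $Z^-$ be the points of the closed path $X_0+\cR$ which are, respectively, farthest from and closest to the origin. They are unique $\Q$-almost everywhere (see section 10).

\begin{theorem}\label{main}
For both signs, for all $\xi,\eta\in\R^d$, and for every bounded Borel function $\varphi$ with bounded support,
\begin{equation}\label{triple}
\Q\bigl(e^{-i\xi\cdot X_0}\,\varphi(Z^\pm)\,e^{i\eta\cdot X_\z}\bigr)
=q\int_{\R^d}\varphi(z)\,\overline{\Psi^\pm(z,\xi)}\,\Psi^\pm(z,\eta)\,dz.
\end{equation}
\end{theorem}

\begin{corollary}
Under $\Q$, the points $Z^+$ and $Z^-$ have the densities $q\,h_d^+(|z|)^2$ and $h_d^-(|z|)^2/q$. Given $Z^\pm=z$, the points $X_0$ and $X_\z$ are independent. They have the same law, with characteristic function $\Psi^\pm(z,\cdot)/\Psi^\pm(z,0)$.
\end{corollary}

{\bf Remark.} This is the analogue in $\R^d$ of the product formula of \cite[section 4]{F12}. Fourier inversion in $\xi$ gives the law of $(Z^\pm,X_\z)$ under $\P_x$ for almost every $x$. Laplace inversion in $q$ then gives the law at a fixed time.

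\section{Behavior of the process at time $\tau_r=\inf\{t\geq0;\ |X_t|\geq r\}$}

\begin{theorem}\label{exit}
The Green function of the ball is characterized by
$$\int_{B_r}e^{-i\xi\cdot x}\,\E_x\Bigl(\int_0^{\tau_r}e^{-qt+i\eta\cdot X_t}dt\Bigr)dx=\G^+(r;\xi,\eta).$$
The joint law of $(\tau_r,X_{\tau_r})$ is characterized by
$$\int_{B_r}e^{-i\xi\cdot x}\,\E_x\bigl(e^{-q\tau_r+i\eta\cdot X_{\tau_r}}\bigr)dx
=\int_{B_r}e^{i(\eta-\xi)\cdot x}dx-W(|\eta|)\,\G^+(r;\xi,\eta).$$
\end{theorem}

{\bf Remark.} When $d$ is odd, the right hand sides are obtained from the law of $(S,I)$ through point 4) of proposition \ref{scale} and the quadratures (\ref{mh}), (\ref{rec}) and (\ref{reca}). There is no equation left to solve.

\section{Behavior of the process at time $T_r=\inf\{t\geq0;\ |X_t|\leq r\}$}

\begin{theorem}\label{entrance}
The joint law of $(T_r,X_{T_r})$ is characterized by
$$\int_{\R^d}e^{-i\xi\cdot x}\,\E_x\bigl(e^{-qT_r+i\eta\cdot X_{T_r}};\ T_r<+\infty\bigr)dx=\frac{\G^-(r;\xi,\eta)}{W(|\xi|)}.$$
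\end{theorem}

\section{Closed forms for a rational exponent}

By symmetry, the coordinates of $X$ belong to the Lewis--Mordecki class exactly when $\psi$ is rational. This is the case of Brownian motion time changed by a subordinator with a drift and hyperexponential jumps, the isotropic version of the double exponential jump diffusion.

Suppose that $\psi$ is rational and not zero, and that the zeros and the poles of $W$ are simple. Since $q\leq W(s)\leq C(1+s^2)$ on $\R$, we have an irreducible expression
$$W(s)=c\,\frac{\prod_{i=1}^{p'}(s^2+\beta_i^2)}{\prod_{j=1}^p(s^2+\gamma_j^2)},\qquad
\Re\beta_i>0,\quad\Re\gamma_j>0,\quad p'\in\{p,p+1\}.$$

{\bf Notations.} Fix a homogeneous harmonic polynomial $Y$ of degree $\ell$, and a function $g$ such that $g(|x|)$ is smooth with compact support. Put $D=d+2\ell$, $\nu=D/2-1$ and
$$\cI_\beta(x)=x^{-\nu}I_\nu(\beta x),\qquad\cK_\beta(x)=x^{-\nu}K_\nu(\beta x),$$
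$$\omega(\beta,\gamma)=r\,\frac{\beta I_{\nu+1}(\beta r)K_\nu(\gamma r)+\gamma I_\nu(\beta r)K_{\nu+1}(\gamma r)}{\gamma^2-\beta^2}.$$
For $1\leq i\leq p'$ and $1\leq j\leq p$, define columns ${\bf u}^\pm$, lines ${\bf g}^\pm$ and matrices ${\bf W}^\pm$ by
$${\bf u}_i^+(x)=\cI_{\beta_i}(x),\qquad{\bf W}_{ij}^+=\omega(\beta_i,\gamma_j),\qquad
{\bf g}_j^+=\int_r^{\infty}g(y)\cK_{\gamma_j}(y)y^{D-1}dy,$$
$${\bf u}_i^-(x)=\cK_{\beta_i}(x),\qquad{\bf W}_{ij}^-=-\omega(\gamma_j,\beta_i),\qquad
{\bf g}_j^-=\int_0^rg(y)\cI_{\gamma_j}(y)y^{D-1}dy.$$
If $p'=p+1$, add the index $j=0$, with ${\bf W}_{i0}^\pm={\bf u}_i^\pm(r)$ and ${\bf g}_0^\pm=g(r)$. The matrices are then square in both cases.

\begin{theorem}\label{rational}
The matrices ${\bf W}^\pm$ are invertible. For almost every $x$ with $|x|<r$,
$$\E_x\bigl(e^{-q\tau_r}Y(X_{\tau_r})g(|X_{\tau_r}|)\bigr)
=-\frac{Y(x)}{|{\bf W}^+|}\left|\begin{array}{cc}0&{\bf g}^+\\{\bf u}^+(|x|)&{\bf W}^+\end{array}\right|.$$
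For almost every $x$ with $|x|>r$, the same formula holds with $T_r$ in place of $\tau_r$ and the sign $-$ in place of $+$.
\end{theorem}

{\bf Remarks.} 1) Each harmonic component of the exit law is thus a combination of the $p$ densities $\cK_{\gamma_j}(y)y^{D-1}$ and, if $p'=p+1$, of a mass on the sphere.

2) Apply the theorem to the planar projection, with $Y=1$, and let $g$ increase to $1$. This gives $V_2^\pm$, hence the initial datum of the recursion in even dimension.

3) For a compound Poisson process with multivariate Laplace jumps one has $p=p'=1$. With $\nu=d/2-1$, the theorem yields
$$\E_x(e^{-q\tau_r})=\Bigl(1-\frac{\beta^2}{\gamma^2}\Bigr)
\frac{\gamma\,(r/|x|)^\nu I_\nu(\beta|x|)K_{\nu+1}(\gamma r)}{\beta I_{\nu+1}(\beta r)K_\nu(\gamma r)+\gamma I_\nu(\beta r)K_{\nu+1}(\gamma r)}.$$

\section{Recall on radial functions and its application to smooth symbols}

Put $N_D=2^{D/2-1}\Gamma(D/2)$, so that $N_{D+2}=DN_D$. Let $\delta$ be the operator $-\frac Dx\partial_x$. The recurrence relations of the Bessel functions read
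\begin{equation}\label{bessel}
\delta\,j_D(sx)=s^2j_{D+2}(sx),\qquad\partial_x\bigl(x^Dj_{D+2}(sx)\bigr)=Dx^{D-1}j_D(sx).
\end{equation}

We call {\it smooth symbol} a function $w=c+v$, where $c>0$, $v$ is a real even Schwartz function, and $\inf w>0$. On the radial functions of $\R^D$, the Fourier multiplier $w(|\xi|)$ is the operator
$$f\longmapsto cf(x)+\int_0^\infty L_D(x,y)f(y)y^{D-1}dy,$$
$$L_D(x,y)=N_D^{-2}\int_0^\infty v(s)j_D(sx)j_D(sy)s^{D-1}ds.$$
The kernel $L_D$ is smooth, symmetric and even in each variable.

We shall use {\it Bochner's relation} \cite[chapter IV, theorem 3.10]{SW71} in the following form. Let $Y$ be a homogeneous harmonic polynomial of degree $\ell$ on $\R^d$. A radial multiplier sends $Y(x)f(|x|)$ to $Y(x)\tilde f(|x|)$, where $\tilde f$ is the image of $f$ by the same multiplier in dimension $d+2\ell$.

The compression of $w$ to a ball is bounded below by $\inf w$, so it is invertible. Hence there is a unique solution $u=u_D(r,\cdot,s)$ of
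\begin{equation}\label{fred}
cu(x)+\int_0^rL_D(x,y)u(y)y^{D-1}dy=j_D(sx)\qquad(0\leq x\leq r).
\end{equation}
The equation extends $u$ to an even smooth function of $x$, which is also smooth in $r$. In this section we set
$$\phi_D(r,s)=\sqrt c\,u_D(r,r,s),\qquad G_D(r;s,t)=\int_0^ru_D(r,x,s)j_D(tx)x^{D-1}dx.$$
The function $G_D$ is symmetric in $(s,t)$.

\begin{lemma}\label{key}
For every $D\geq1$,
\begin{equation}\label{had}
\partial_rG_D(r;s,t)=r^{D-1}\phi_D(r,s)\phi_D(r,t),
\end{equation}
\begin{equation}\label{star}
D^2G_D(r;s,t)-s^2G_{D+2}(r;s,t)=Dr^D\phi_D(r,s)\phi_{D+2}(r,t).
\end{equation}
\end{lemma}

\begin{proof}
Write $u=u_D(r,\cdot,s)$. The function $\partial_ru$ solves (\ref{fred}) with right hand side $-r^{D-1}u(r)L_D(x,r)$. By symmetry,
$$\partial_rG_D=r^{D-1}u(r)\Bigl[j_D(tr)-\int_0^rL_D(r,y)u_D(r,y,t)y^{D-1}dy\Bigr].$$
The bracket equals $c\,u_D(r,r,t)$, which proves (\ref{had}).

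By (\ref{bessel}) and $N_{D+2}=DN_D$, we have
$$y^{D-1}\delta_xL_D(x,y)=D\,\partial_y\bigl(y^DL_{D+2}(x,y)\bigr).$$
Apply $\delta$ to (\ref{fred}) and integrate by parts:
$$c\,\delta u(x)+\int_0^rL_{D+2}(x,y)\,\delta u(y)\,y^{D+1}dy+Dr^Du(r)L_{D+2}(x,r)=s^2j_{D+2}(sx).$$
Multiply by $\tilde u(x)x^{D+1}$, where $\tilde u=u_{D+2}(r,\cdot,t)$, and integrate over $[0,r]$. The equation of $\tilde u$ gives
$$\int_0^r\delta u(x)j_{D+2}(tx)x^{D+1}dx+Dr^Du(r)\bigl[j_{D+2}(tr)-c\tilde u(r)\bigr]=s^2G_{D+2}(r;s,t).$$
By (\ref{bessel}) again, the first integral equals $D^2G_D(r;s,t)-Dr^Du(r)j_{D+2}(tr)$. This is (\ref{star}).
\end{proof}

For a smooth symbol we now define
$$m_D(r)=G_D(r;0,0),\qquad b_D(r,s)=G_D(r;s,0),\qquad h_D(r)=\phi_D(r,0),$$
$$a_D(r,s)=\frac{\phi_D(r,s)}{h_D(r)},\qquad\Theta_D(r)=\int_0^r\frac{m_D}{m_D'}\,d\rho.$$

\begin{lemma}\label{smooth}
The functions $h_D$ are positive. Relations (\ref{mh}), (\ref{rec}), (\ref{volt}), (\ref{reca}) and (\ref{CD}) hold, with $m_D(0)=0$. Moreover
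\begin{equation}\label{theta}
\Theta_D=\frac{m_{D+2}}{D^2m_D}+\Theta_{D+2},\qquad\Theta_{D+2}(r)=\int_0^r\frac{m_{D+2}\,m_D'}{D^2m_D^2}\,d\rho.
\end{equation}
\end{lemma}

\begin{proof}
Take $s=t=0$ in (\ref{star}). This gives $Dm_D=r^Dh_Dh_{D+2}$, which is (\ref{rec}). Since the compression of $w$ is a positive operator, $m_D>0$, so $h_D$ never vanishes. As $\phi_D(0,s)=c^{-1/2}$, we get $h_D>0$ and $a_D(0,s)=1$.

Relation (\ref{mh}) and the second equation of (\ref{volt}) follow from (\ref{had}). In particular $m_{D+2}'=D^2m_D^2/m_D'$. Now (\ref{star}) reads
$$G_D(r;s,t)-D^{-2}s^2G_{D+2}(r;s,t)=m_D(r)\,a_D(r,s)\,a_{D+2}(r,t).$$
For $s=0$ this is (\ref{reca}). Exchanging $s$ and $t$ and eliminating $G_{D+2}$ gives (\ref{CD}).

For $t=0$ we get $m_Da_D=b_D-D^{-2}s^2b_{D+2}$. Differentiating in $r$,
$$m_D\,\partial_ra_D=-D^{-2}s^2a_{D+2}\,m_{D+2}'=-s^2\,b_D\,m_D/m_D'.$$
This is the first equation of (\ref{volt}). Finally, (\ref{theta}) follows by differentiating $m_{D+2}/m_D$, which vanishes at $0$.
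\end{proof}

\section{Computation of $\Psi^\pm$ for a compound Poisson process}

Let $\psi_n$ be the exponent obtained from $\psi$ by deleting the jumps larger than $n$ and adding $s^2/n$. Then $e^{-\psi_n(|\xi|)/n}$ is a Schwartz function, and it is the Fourier transform of an isotropic probability density $f_n$. Let $X^n$ be the compound Poisson process with rate $n$ and jump density $f_n$. Its function $W$ is
$$W_n=q+n\bigl(1-e^{-\psi_n/n}\bigr).$$
It converges to $W$ locally uniformly, and
\begin{equation}\label{Wn}
q\leq W_n(s)\leq C(1+s^2),
\end{equation}
with $C$ independent of $n$.

Put $c=q+n$. Then $w^+=W_n$ and $w^-=1/W_n$ are smooth symbols, with constant terms $c^+=c$ and $c^-=1/c$. In this section $n$ is fixed. The functions $h_D^\pm,a_D^\pm,m_D^\pm$ are those attached to $w^\pm$ in section 8, and $M^\pm,\Psi^\pm$ are built from them.

\begin{proposition}\label{cpp}
1) Formula (\ref{triple}) holds for $X^n$. For $k\leq d$, its mean volumes are $V_k^+=q\sigma_km_k^+$ and $V_k^-=\sigma_km_k^-/q$.

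2) For $k\leq d$, the function $h_k^+$ is nondecreasing and $h_k^-$ is nonincreasing.

3) $M^\pm(z,\cdot)$ is the Fourier transform of a finite signed measure on $B_{|z|}$, and $|\Psi^\pm(z,\eta)|\leq\Psi^\pm(z,0)$.

4) $a_4^-(r,s)=\int j_2(sx)\,\pi_r(dx)$ for some probability $\pi_r$ on $[0,r]$.

5) Point 4) of proposition \ref{scale} holds for $X^n$.
\end{proposition}

\begin{proof}
We work in $\R^k$, $k\leq d$, and still write $f_n$ for the projected density. Before time $\z$, the process visits the points $S_0,\dots,S_\nu$ of a random walk with step density $f_n$, and $\P(\nu=j)=(n/c)^jq/c$. For $|z|=r$, define the finite measures
$$g^+(z,dy)=\sum_{j\geq0}(n/c)^j\,\P_z\bigl(|S_1|,\dots,|S_j|<r;\ S_j\in dy\bigr),$$
$$g^-(z,dy)=\sum_{j\geq0}(n/c)^j\,\P_z\bigl(|S_1|,\dots,|S_j|>r;\ S_j\in dy\bigr).$$
Under $\Q$ the numbers $|S_j|$ are distinct. Cut the walk at its extremal point and reverse the first piece. Since $f_n$ is symmetric, we get
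\begin{equation}\label{cut}
\Q(X_0\in dx,\ Z^\pm\in dz,\ X_\z\in dy)=\frac qc\,g^\pm(z,dx)\,g^\pm(z,dy)\,dz.
\end{equation}

We compute $\hat g^\pm(z,\eta)=\int e^{i\eta\cdot y}g^\pm(z,dy)$. The multiplier $w^\pm$ is the operator $c^\pm+L^\pm*$, where $L^\pm$ is a radial Schwartz function and $L^+=-nf_n$. Let $U^\pm$ be the continuous solution of
$$c^\pm U(x)+\int_{B_r}L^\pm(x-y)U(y)dy=e^{i\eta\cdot x}\qquad(x\in B_r).$$
Iterating the equation of $U^+$ gives $\hat g^+(z,\eta)=c\,U^+(z)$.

For the sign $-$, write $g=g^-(z,\cdot)$. By definition,
$$cg-nf_n*g=c\,\varepsilon_z-\mu,\qquad\mu=n\,1_{B_r}\,(f_n*g),$$
where $\varepsilon_z$ is the Dirac mass at $z$. Apply the multiplier $1/W_n$ to both sides. Since $g$ vanishes inside the ball, we obtain $c^-\mu+L^-*\mu=c\,L^-(\cdot-z)$ on $B_r$. By symmetry of this operator,
$$\int e^{i\eta\cdot y}\mu(y)dy=c\int_{B_r}L^-(z-y)U^-(y)dy=c\,e^{i\eta\cdot z}-U^-(z).$$
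Therefore $W_n(|\eta|)\,\hat g^-(z,\eta)=U^-(z)$.

Take $k=d$. The expansion (\ref{plane}) converges uniformly on $B_r$. By Bochner's relation, $U^\pm$ is obtained from it by replacing $j_D(|x||\eta|)$ with $u_D(r,|x|,|\eta|)$. Hence $\sqrt{c^\pm}\,U^\pm(z)=M^\pm(z,\eta)$, and for both signs
$$\hat g^\pm(z,\eta)=\sqrt c\;\Psi^\pm(z,\eta).$$
Together with (\ref{cut}), this gives (\ref{triple}) and point 3).

For every $k\leq d$, taking $\eta=0$ shows that the masses of $g^+(z,\cdot)$ and $g^-(z,\cdot)$ are $\sqrt c\,h_k^+(r)$ and $\sqrt c\,h_k^-(r)/q$. Since $V_k^\pm(r)=\Q(|Z^\pm|\leq r)$, point 1) follows from (\ref{cut}). Seen from a point of its boundary, a ball of radius $r$ lies inside the tangent ball of any larger radius. So the first mass increases with $r$ and the second one decreases. This is point 2).

For 4), take $k=2$ and $F(x)=\P_x(T_r\leq\z)$. The function $cF-nf_n*F$ vanishes outside $B_r$ and is positive on $B_r$. The multiplier $1/W_n$ sends it to $F$, which equals $1$ on $B_r$. So this function is $u_2(r,|x|,0)$ for the symbol $w^-$. By (\ref{reca}), we can take $\pi_r(dx)=u_2(r,x,0)\,x\,dx/m_2(r)$.

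For 5), take $k=1$ and cut the walk at its maximum. The event $\{S-I\leq2r\}$ constrains each of the two pieces to stay within $2r$ below the maximum. So its probability is $\frac qc\,\hat g^+(r,0)^2=q\,h_1^+(r)^2$. Given this event, the law of $r+X_\z-S$ is proportional to $g^+(r,\cdot)$. The cosine transform of this law is $a_1^+(r,\cdot)$, because $u_1$ is the even part of $U^+$. Finally, by time reversal, $(X_\z-S,S-I)$ has the same law as $(I,S-I)$.
\end{proof}

\section{Proof of proposition \ref{scale} and of theorems \ref{walk} and \ref{main}}

We let $n\to\infty$. The objects of section 9 now carry a superscript $n$.

\medskip
{\bf Step 1: convergence of the paths.}
The exponents converge, so $X^n$ converges in law to $X$ in the Skorokhod space \cite[corollary VII.3.6]{JS03}. Realize this convergence almost surely, independently of $\z$. Almost surely $\z$ is not a jump time of $X$. Hence $X^n_\z\to X_\z$, and $\cR^n\to\cR$ for the Hausdorff distance.

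For a compact set $K$, the functions
$$x\mapsto\max_{y\in K}|x+y|,\qquad x\mapsto\min_{y\in K}|x+y|$$
are Lipschitz, hence differentiable almost everywhere. Where one of them is positive and differentiable, the extremal point $x+y$ is the product of the value and the gradient. It is therefore unique, and the gradient has norm $1$. Where the value is $0$, the extremal point is the origin.

Thus $Z^\pm$ is unique $\Q$-almost everywhere, and the positive level sets of both functions are Lebesgue null. For almost every $x$, the extremal points of $x+\cR^n$ converge to those of $x+\cR$.

Next, mark the time $0$ and the successive times before $\z$ at which $X^n$ has moved by more than $r$ since the previous mark. The union of the balls of radius $r$ centred on $\cR^n$ is covered by one ball of radius $2r$ for each mark. The number of marks is geometric with ratio $\P(\sup_{t\leq\z}|X^n_t|>r)$, and the upper limit of this ratio is less than $1$. So the volumes are bounded in $L^2$.

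It follows that $V_k^{n}(r)\to V_k(r)$ for every $r>0$ and both signs. It also follows that the left hand side of (\ref{triple}) converges when $\varphi$ is continuous with compact support.

\medskip
{\bf Step 2: the dimensions $1$ and $2$.}
Let $D\in\{1,2\}$. By step 1 and proposition \ref{cpp}, $m_D^n$ converges on $]0,+\infty[$ to the function $m_D$ of (\ref{seed}). As a function of $r^D$, $m_D^n$ is convex for the sign $+$ and concave for the sign $-$. So is its limit. Hence (\ref{mh}) holds with a monotone function $h_D$, and $h_D^n\to h_D$ at every continuity point of $h_D$.

We have $m_D^+(0)=0$. We also have $m_D^+(r)>0$ for all $r>0$, because $X$ stays in an arbitrarily small ball until time $\z$ with positive probability. Thus $h_D^+>0$. The function $m_D^-$ is unbounded, thus $h_D^->0$. By monotonicity, on each compact subset of $]0,+\infty[$, the $h_D^n$ are bounded above and away from $0$, uniformly for large $n$.

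For the sign $-$ and $D=2$, Plancherel's formula applied to (\ref{fred}) gives
$$m_2^n(r)=\int_0^\infty\frac{b_2^n(r,s)^2}{W_n(s)}\,s\,ds.$$
By point 4) of proposition \ref{cpp}, $b_2^n(r,s)\geq\frac34m_2^n(r)$ for $s\leq1/r$. With (\ref{Wn}) we obtain
$$\frac1{m_2^n(r)}\geq\frac9{16C}\int_0^{1/r}\frac{s\,ds}{1+s^2}.$$
Hence $m_2^-(0)=0$. This proves point 1) of proposition \ref{scale}.

\medskip
{\bf Step 3: control near $r=0$.}
We claim that for every $D$,
\begin{equation}\label{U}
\lim_{\varepsilon\to0}\ \limsup_{n\to\infty}\ \Theta_D^n(\varepsilon)=0.
\end{equation}
By (\ref{theta}), $\Theta_{D+2}^n\leq\Theta_D^n$, so it suffices to treat $D=1,2$.

For the sign $+$, the function $h_D^n$ is nondecreasing, so $m_D^n/(m_D^n)'\leq r/D$. For the sign $-$ and $D=1$, this ratio is at most $m_1^n(1)/h_1^n(1)^2$ on $]0,1]$, which is bounded in $n$.

There remains the sign $-$ with $D=2$. Fix $R>0$. By (\ref{volt}), $-\Theta_4^n(R)$ is the coefficient of $s^2$ in $a_4^n(R,s)$. Point 4) of proposition \ref{cpp} then gives $\Theta_4^n(R)\leq R^2/4$. By step 2, there is $\varepsilon<R$ such that $m_2^n(\varepsilon)\leq m_2^n(R)/2$ for all large $n$. The second identity of (\ref{theta}) gives
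$$\frac{R^2}4\geq\frac{m_4^n(\varepsilon)}4\Bigl(\frac1{m_2^n(\varepsilon)}-\frac1{m_2^n(R)}\Bigr)\geq\frac{m_4^n(\varepsilon)}{8\,m_2^n(\varepsilon)}.$$
The first identity of (\ref{theta}) now yields $\Theta_2^n(\varepsilon)\leq R^2$. As $R$ is arbitrary, (\ref{U}) is proved.

\medskip
{\bf Step 4: all the dimensions.}
We show by induction on $D$ that $m_D^n\to m_D$ on $]0,+\infty[$, and that $h_D^n\to h_D$ almost everywhere, with locally uniform upper and lower bounds. Assume this for $D$. The assertion on $h_{D+2}^n$ follows from (\ref{rec}). Moreover
$$m_{D+2}^n(\varepsilon)\leq D^2m_D^n(\varepsilon)\,\Theta_D^n(\varepsilon),$$
so by (\ref{U}) no mass escapes to the origin, and $m_{D+2}^n\to m_{D+2}<+\infty$.

By Fatou's lemma, $m_D/m_D'$ is integrable near $0$. This proves point 2) of proposition \ref{scale}. Theorem \ref{walk} follows from step 1 and point 1) of proposition \ref{cpp}, since $m_{k+2}'m_k'=k^2m_k^2$ and $\sigma_{k+2}=2\pi\sigma_k/k$.

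In (\ref{volt}) one has $|b_D(r,s)|\leq m_D(r)\sup_{\rho\leq r}|a_D(\rho,s)|$. Gronwall's lemma gives the uniqueness of the solution, and the bound
$$|a_D^n(r,s)|\leq\exp\bigl(|s|^2\Theta_D^n(r)\bigr).$$
By (\ref{U}), the functions $a_D^n(\cdot,s)$ are equicontinuous on each interval $[0,R]$. The measures $dm_D^n$ converge weakly on $[0,R]$ to $m_D(0)\varepsilon_0+m_D'(\rho)d\rho$. So every limit point of $(a_D^n,b_D^n)$ solves (\ref{volt}).

Therefore $a_D^n\to a_D$, uniformly on $[0,R]$ and locally uniformly in $s$. Relation (\ref{reca}) passes to the limit, which proves point 3). Point 4) follows from point 5) of proposition \ref{cpp}, at every $r$ such that $\P(S-I=2r)=0$ and $h_1^+$ is continuous at $r$. The identities (\ref{had}) and (\ref{CD}) also pass to the limit and give, for $D\geq2$,
\begin{equation}\label{CDint}
G_D(r;s,t)=\int_0^ra_D(\rho,s)\,a_D(\rho,t)\,\rho^{D-1}h_D(\rho)^2d\rho.
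\end{equation}

\medskip
{\bf Step 5: the series (\ref{M}).}
By step 4, for almost every $|z|$, each term of the series $M^n(z,\eta)$ converges to the corresponding term of (\ref{M}). We need a bound on these terms which is uniform in $n$.

Let $\theta$ be a unit vector. By point 3) of proposition \ref{cpp} and (\ref{Wn}), the function $t\mapsto M^n(z,t\theta)$ is entire, of exponential type at most $|z|$, and bounded on $\R$ by $C\,h_d^n(|z|)(1+t^2)$. Apply the Phragm\'en--Lindel\"of principle in each half plane, after dividing by $(t\pm i)^2$. For $|z|\leq R$ and complex $|t|\leq R$, we get the bound $C_R\,h_d^n(|z|)$.

By Cauchy's inequalities, the homogeneous Taylor polynomial of degree $j$ of $M^n(z,\cdot)$ is at most $C_R\,h_d^n(|z|)(|\eta|/R)^j$. The term of index $\ell$ in (\ref{M}) is the projection of $M^n(z,\cdot)$ on the spherical harmonics of degree $\ell$. This projection kills the polynomials of degree less than $\ell$, and its norm for the supremum norm grows polynomially in $\ell$. So, for $|\eta|\leq R/3$, that term is at most $C'_R\,2^{-\ell}h_d^n(|z|)$.

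Hence (\ref{M}) converges absolutely, and $\Psi^n(z,\eta)\to\Psi(z,\eta)$ for almost every $z$, boundedly on the compact subsets of $\R^d\setminus\{0\}$. With step 1, this proves (\ref{triple}) when $\varphi$ is continuous with compact support in $\R^d\setminus\{0\}$.

In the limit, $|\Psi(z,\eta)|\leq\Psi(z,0)$, and $\Psi(z,0)^2$ is locally integrable by (\ref{mh}). Also $\Q(Z^\pm=0)\leq V_d^\pm(0+)=0$, by theorem \ref{walk}. Both sides of (\ref{triple}) are therefore locally finite complex measures in $\varphi$, with no mass at the origin. So they are equal. Theorem \ref{main} and its corollary are proved. \qed

\section{Proof of theorems \ref{exit} and \ref{entrance}}

Integrate the product of two series (\ref{M}) over the spheres, using the orthogonality of the spherical harmonics. Then integrate over the radius, using (\ref{CDint}). We get
$$\int_{B_r}\overline{M(z,\xi)}\,M(z,\eta)\,dz=\G(r;\xi,\eta).$$
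The series (\ref{bigG}) converges absolutely by the Cauchy--Schwarz inequality, since $M(\cdot,\eta)\in L^2(B_r)$.

We have the inclusions
$$\{|Z^+|<r\}\subset\{\z<\tau_r\}\subset\{|Z^+|\leq r\},\qquad
\{|Z^-|<r\}\subset\{T_r\leq\z\}\subset\{|Z^-|\leq r\},$$
and $\Q(|Z^\pm|=r)=0$. So theorem \ref{main}, with $\varphi=1_{B_r}$, gives
$$\Q\bigl(e^{-i\xi\cdot X_0+i\eta\cdot X_\z};\ \z<\tau_r\bigr)=q\,\G^+(r;\xi,\eta),$$
$$\Q\bigl(e^{-i\xi\cdot X_0+i\eta\cdot X_\z};\ T_r\leq\z\bigr)=\frac{q\,\G^-(r;\xi,\eta)}{W(|\xi|)\,W(|\eta|)}.$$
The first line is the first identity of theorem \ref{exit}. For every stopping time $T$, the strong Markov property gives
$$\E_x\bigl(e^{i\eta\cdot X_\z};\ T\leq\z\bigr)=\frac q{W(|\eta|)}\,\E_x\bigl(e^{-qT+i\eta\cdot X_T};\ T<+\infty\bigr).$$
Taking $T=0$ and $T=\tau_r$, and subtracting, yields the second identity of theorem \ref{exit}. Taking $T=T_r$ yields theorem \ref{entrance}. \qed

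\section{Proof of theorem \ref{rational}}

Let $\Omega$ be $\{|x|<r\}$ for the sign $+$, and $\{|x|>r\}$ for the sign $-$. Let $T$ be the exit time from $\Omega$. The domain $\mathcal F$ of the Dirichlet form of $X$ is $L^2(\R^d)$ if $p'=p$, and $H^1(\R^d)$ if $p'=p+1$.

We use the following standard fact \cite[theorems 4.3.1 and 4.4.3]{FOT11}. Let $F$ be smooth with compact support. Then $x\mapsto\E_x(e^{-qT}F(X_T))$ coincides almost everywhere on $\Omega$ with the unique $U\in\mathcal F$ which has the two properties below:

-- $U-F$ belongs to the closure of $C_c^\infty(\Omega)$ in $\mathcal F$;

-- the image of $U$ by the multiplier $W$ vanishes in $\Omega$.

Take $F(x)=Y(x)g(|x|)$. We look for $U(x)=Y(x)u(|x|)$, with $u=g$ outside $\Omega$ and $u=\sum_iC_i{\bf u}_i^\pm$ in $\Omega$. If $p'=p$, the first property is automatic. If $p'=p+1$, it amounts to the continuity of $u$ at $r$, that is, to $\sum_iC_i{\bf W}_{i0}^\pm={\bf g}_0^\pm$.

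For the second property, Bochner's relation lets us work with radial functions in dimension $D$. Write
$$W(s)=c_1s^2+c_0+\sum_{j=1}^p\frac{\rho_j}{s^2+\gamma_j^2}.$$
The functions $\cI_\beta$ and $\cK_\beta$ satisfy $\Delta f=\beta^2f$. The kernel of $(\gamma^2-\Delta)^{-1}$ with respect to $y^{D-1}dy$ is $\cI_\gamma(x\wedge y)\,\cK_\gamma(x\vee y)$. Put $[f_1,f_2]=r^{D-1}(f_1'f_2-f_1f_2')(r)$. Then
$$[\cI_\gamma,\cK_\gamma]=1,\qquad[\cI_\beta,\cK_\gamma]=(\gamma^2-\beta^2)\,\omega(\beta,\gamma).$$
Matching values and derivatives at $r$, we find
$$(\gamma^2-\Delta)^{-1}\bigl(1_{[0,r[}\,\cI_\beta\bigr)=\frac{\cI_\beta}{\gamma^2-\beta^2}-\omega(\beta,\gamma)\,\cI_\gamma\qquad\hbox{on }[0,r[,$$
$$(\gamma^2-\Delta)^{-1}\bigl(1_{]r,\infty[}\,\cK_\beta\bigr)=\frac{\cK_\beta}{\gamma^2-\beta^2}+\omega(\gamma,\beta)\,\cK_\gamma\qquad\hbox{on }]r,+\infty[.$$
Since $W$ vanishes at $s^2=-\beta_i^2$, the terms in ${\bf u}_i^\pm$ cancel. In $\Omega$, the image of $u$ by $W$ is therefore
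$$\sum_{j=1}^p\rho_j\Bigl({\bf g}_j^+-\sum_iC_i{\bf W}_{ij}^+\Bigr)\cI_{\gamma_j}\qquad\hbox{or}\qquad
\sum_{j=1}^p\rho_j\Bigl({\bf g}_j^--\sum_iC_i{\bf W}_{ij}^-\Bigr)\cK_{\gamma_j},$$
according to the sign. So $U$ has the two properties as soon as the line $C$ solves $C\,{\bf W}^\pm={\bf g}^\pm$.

If $C\,{\bf W}^\pm=0$, this applies with $g=0$, and the uniqueness of $U$ gives $U=0$. The functions ${\bf u}_i^\pm$ are linearly independent, so $C=0$. Hence ${\bf W}^\pm$ is invertible, and in $\Omega$ we have $u={\bf g}^\pm({\bf W}^\pm)^{-1}{\bf u}^\pm$. This is the quotient of determinants of the theorem. \qed

\end{document}
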